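\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\mathcal{P}_2(\Rd)}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhoe}{\rho^\varepsilon}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mg}{\mathcal{G}}
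\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Porous medium equation as limit of nonlocal interaction: the optimal rate in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper quantifies the limit from a nonlocal interaction equation with kernel $V_\eps*V_\eps$ to the quadratic porous medium equation. We prove that the error in the $2$-Wasserstein distance is of order $\eps$, in every dimension and for every initial datum with finite entropy and second order moment. This order is optimal, and it was previously known only in one dimension. The kernel has to satisfy a second moment condition, but it need not be radial, continuous or nonnegative. The main tool is a stability estimate for the porous medium equation under integrable perturbations of the pressure tensor. To prove it we relax the transport problem by means of optimal stopping, so that the Kantorovich potentials have bounded Hessians. We also show that $N$ deterministic particles approximate arbitrary weak solutions with error $\eps+(N\eps^d)^{-1/2}$, in addition to the initial one, for all starting configurations outside a set of exponentially small measure.
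\end{abstract}

\maketitle

\section{Introduction}

This work concerns the speed at which nonlocal interaction turns into quadratic diffusion. Given an even function $V_1$ with unit integral, set $V_\eps(x)=\eps^{-d}V_1(x/\eps)$ and $W_\eps=V_\eps*V_\eps$. Burger and Esposito, \cite[Theorem 5.1]{BE}, proved that solutions of
\begin{equation}\label{eq:nlie}
\partial_t\rhoe=\nabla\cdot(\rhoe\nabla W_\eps*\rhoe)\tag{NLIE}
\end{equation}
converge narrowly, as $\eps\to0^+$, to the solution of
\begin{equation}\label{eq:pme}
\partial_t\rho=\tfrac12\Delta(\rho^2)=\nabla\cdot(\rho\nabla\rho).\tag{PME}
\end{equation}
They assume that the initial datum $\rho_0$ is a probability density in $L^2(\Rd)$ with finite second order moment $m_2(\rho_0)$ and finite entropy $\mh[\rho_0]$. Their proof is by compactness and gives no rate. We show, without the $L^2$ assumption, that for $\eps\le1$
\begin{equation}\label{eq:intro}
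\sup_{t\le T}d_W^2(\rhoe_t,\rho_t)\le C\eps^2\Big(1+[\mh[\rho_0]]_++\log\big(1+m_2(\rho_0)+T\big)\Big),
\end{equation}
where $d_W$ is the $2$-Wasserstein distance and $C$ depends only on $d$ and $V_1$, \textit{cf.}~Theorem \ref{thm:main}. The power of $\eps$ cannot be improved, even among uniformly bounded data supported in a fixed cube, \textit{cf.}~Theorem \ref{thm:optimal}.

The limit goes back to Oelschl\"ager, \cite{Ol}, and to Lions and Mas-Gallic, \cite{LMG}. It underlies the blob method for diffusion, \cite{CCP,CEHT}, and it has been extended to other nonlinearities in \cite{CEW,CJT}. Rates for weak solutions are more recent. In one dimension, Amassad and Zhou, \cite{AZ}, and Carrillo, Elbar, Fronzoni, and Skrzeczkowski, \cite{CEFS}, obtained the order $\sqrt\eps$. Carrillo, Gwiazda, and Skrzeczkowski, \cite{CGS}, then reached the order $\eps$ suggested by the simulations in \cite{CEFS}. These results require the interaction potential to be convex on each half-line. The nonlocal energy is then geodesically convex, a property with no counterpart for $d\ge2$. In general dimension, the best rate we know of is again due to \cite{AZ}. It holds on the torus, for bounded data and for kernels whose Fourier transform is positive and lies between multiples of $|\xi|^{-2k}$ and $|\xi|^{-k}$ at infinity, and it is $\eps^r$ with $r<1/(d(4k+2))$. Gaussian and smooth compactly supported kernels are not in that class, whereas \eqref{eq:intro} applies to them.

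One reason for studying \eqref{eq:nlie} is that it is solved by the empirical measures $\rho^N_t=\frac1N\sum_i\delta_{X_i(t)}$ of the system
\begin{equation}\label{eq:particles}
\dot X_i=-\frac1N\sum_{j=1}^N\nabla W_\eps(X_i-X_j).
\end{equation}
These have infinite entropy, and a quantitative particle approximation is listed as an open problem in \cite[Section 7]{BE}. Stability estimates based on $\lambda$-convexity need $N$ exponentially large in $1/\eps$, \cite{CEHT}. The regime $N\eps^d\to\infty$ was treated in \cite{Ol} for regular positive solutions, and very recently by Kim and Park, \cite{KP}, for all exponents $m\ge2$. The rates in \cite{KP} concern positive viscosity and smooth positive data, while general data are reached through suitably chosen sequences of viscosities and initial data. In Theorem \ref{thm:particles} we bound the error of the noiseless system \eqref{eq:particles} by the initial error plus $C(\eps+(N\eps^d)^{-1/2})$, with no regularity of the limit. The entropy computation for the law of the particles that we need is not new. It is used in \cite{KP}, where the same combination of $\eps$ and $N$ appears, and in \cite{BBG} for a different particle method.

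Let us describe the strategy. A mollification $u$ of $\rhoe$ solves \eqref{eq:pme} up to an error in double divergence form,
\[
\partial_tu=\tfrac12\Delta(u^2)+\nabla^2:R,\qquad |R|\le ug+f,
\]
and the entropy dissipation gives $\iint(g^2+f)\le C\eps^2$. This is a refinement of the estimate on the excess term in \cite{BE}. If one differentiates $d_W^2(u_t,\rho_t)$, the tensor $R$ is paired with the Hessian of a Brenier potential, which is only a measure. We therefore change the transport problem. Before being transported, each point may follow a random walk, at a price proportional to its duration, and it must then diffuse for as long again. The first stage forces the potentials to have bounded Hessians. The second one prevents the stopped mass from concentrating, as a consequence of Doob's inequality. The resulting functional is comparable with $d_W^2$ and is still dissipated by \eqref{eq:pme}. This leads to the estimate
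\[
d_W^2(u_t,\rho_t)\le2d_W^2(u_0,\rho_0)+C_d\int_0^t\!\!\int_\Rd(g^2+f),
\]
\textit{cf.}~Theorem \ref{thm:stability}, which does not involve any kernel.

Transport combined with martingale steps or optimal stopping has been studied in \cite{GJ,GKP,KR}, and potentials with bounded Hessians are compared with $d_W$ in \cite{BB}. The martingale in our maximal inequality is the one of Rota, \cite{Rota}, and the evolution variational inequality was used to obtain rates in \cite{CEFS}. We have not found the two-stage relaxation, or the estimate above, in the literature.

\subsection{Structure of the paper}
Section \ref{sec:notation} contains the assumption on the kernel and the known results we rely on. In section \ref{sec:nlie} we write \eqref{eq:nlie} as a perturbation of \eqref{eq:pme}. The stability estimate is proven in section \ref{sec:stability}. We combine the two in section \ref{sec:rate}, obtaining the rate and its optimality. Section \ref{sec:particles} deals with particles, and section \ref{sec:conclusion} with the questions left open.

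\section{Notation and preliminaries}\label{sec:notation}

We denote by $B_r(x)$ the open ball, $B_r=B_r(0)$, and by $\|\cdot\|_p$ the norm of $L^p(\Rd)$. Matrices carry the Frobenius norm, so that $|A|\le\tr A$ if $A\ge0$. Our only standing assumption on the kernel is the following.
\begin{enumerate}[label=\textbf{(V)}]
\item\label{ass:v} $V_1\in L^1(\Rd)$ is an even Borel function, bounded from below, with $\int V_1=1$ and
\[
\int_\Rd(1+|z|^2)V^\sharp(z)\,dz<\infty,\qquad V^\sharp(z):=\sup\{|V_1(z')|:z'\in B_1(z),\ |z'|\ge1\}.
\]
\end{enumerate}

\begin{rem}
The condition on $V^\sharp$ holds if $|V_1(z)|\le C|z|^{-q}$ for $|z|\ge1$ and some $q>d+2$, and also if $V_1$ is radially nonincreasing with finite second order moment. Thus \ref{ass:v} covers Gaussian, Morse and compactly supported kernels. It covers the Brinkman potential $W_1=(1-\Delta)^{-1}\delta_0$ as well, for which $V_1$ is the Bessel kernel of order one. In comparison with \cite{BE}, we drop nonnegativity, boundedness near the origin and differentiability. On the other hand we ask for more decay, since a first order moment is enough there.
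\end{rem}

Let $\Pt$ be the set of probability measures with finite second order moment $m_2$. We identify absolutely continuous measures with their densities, and we set $\mh[\mu]=\int\mu\log\mu$ and $\me[\mu]=\frac12\int\mu^2$, both equal to $+\infty$ on the other measures. Since the relative entropy with respect to a Gaussian is nonnegative,
\begin{equation}\label{eq:gibbs}
-\mh[\mu]\le\frac d2\log(2\pi a)+\frac{m_2(\mu)}{2a}\qquad\text{for all }a>0.
\end{equation}

We use two results on optimal transport, for which we refer to \cite{Vil}. Let $\phi^*$ denote the Legendre transform of $\phi$. If $\mu\in\Pt$ and $\sigma$ is a compactly supported probability measure, Kantorovich duality reads
\begin{equation}\label{eq:duality}
\tfrac12d_W^2(\mu,\sigma)=\tfrac12m_2(\mu)+\tfrac12m_2(\sigma)-\mi_0(\mu,\sigma),\qquad\mi_0(\mu,\sigma)=\inf_\phi\Big\{\int\phi\,d\mu+\int\phi^*d\sigma\Big\}.
\end{equation}
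The infimum can be taken over Lipschitz functions or over convex Lipschitz functions, and it equals the maximum of $\int x\cdot y\,d\gamma$ over transport plans $\gamma$. For convex $\phi$ we split the measure $D^2\phi$ into its density $D_a^2\phi$ and its singular part $D^2_s\phi$, both nonnegative. If $\mu$ and $\sigma=(\nabla\phi)_\#\mu$ are absolutely continuous, then $\mu=\sigma(\nabla\phi)\det D_a^2\phi$ holds $\mu$-a.e., \cite[Theorem 4.4]{McC}, whence
\begin{equation}\label{eq:MA}
\me[\sigma]=\frac12\int_{\{\mu>0\}}\frac{\mu^2}{\det D_a^2\phi}\,dx.
\end{equation}

For $\rho_0\in\Pt$, the solution $\rho_t$ of \eqref{eq:pme} is the $2$-Wasserstein gradient flow of $\me$, \textit{cf.}~\cite{Otto} and \cite[Section 11.2]{AGS}. When $\rho_0\in L^2(\Rd)$ this is the unique weak solution, the one considered in \cite{BE}. We need the following properties, \cite{AGS,Vaz}.
\begin{itemize}
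\item The distance $d_W$ between two solutions is nonincreasing in time.
\item If $\rho_0$ is bounded with compact support, so is $\rho_t$. Moreover, for $t\ge0$, $\delta>0$ and $\nu\in\Pt\cap L^2(\Rd)$, the evolution variational inequality holds:
\begin{equation}\label{eq:evi}
\tfrac12d_W^2(\rho_{t+\delta},\nu)-\tfrac12d_W^2(\rho_t,\nu)\le\delta\big(\me[\nu]-\me[\rho_{t+\delta}]\big).
\end{equation}
\item The solution starting from $\delta_0$ is $\mb(t,x)=\big(c_dt^{-\frac d{d+2}}-\frac{|x|^2}{2(d+2)t}\big)_+$.
\end{itemize}
The first and the last property give
\begin{equation}\label{eq:moment}
m_2(\rho_t)\le C_d\big(m_2(\rho_0)+t^{\frac2{d+2}}\big).
\end{equation}

\begin{defn}[Solutions to \eqref{eq:nlie}]\label{def:sol}
A narrowly continuous curve $\rhoe:[0,T]\to\Pt$ is a weak solution to \eqref{eq:nlie} if $v^\eps:=V_\eps*\rhoe\in L^2([0,T];H^1(\Rd))$ and, for all $\chi\in C^1_c(\Rd)$ and $t\in[0,T]$,
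\begin{equation}\label{eq:weak}
\int_\Rd\chi\,d\rhoe_t-\int_\Rd\chi\,d\rhoe_0=-\int_0^t\!\!\int_\Rd V_\eps*(\rhoe_s\nabla\chi)\cdot\nabla v^\eps_s\,dx\,ds.
\end{equation}
We set $\md[\rhoe]:=\int_0^T\|\nabla v_t^\eps\|_2^2\,dt$. A weak solution is an entropy solution if
\[
\mh[\rhoe_T]+\md[\rhoe]\le\mh[\rhoe_0]<\infty.
\]
\end{defn}

The right-hand side of \eqref{eq:weak} is well defined by Lemma \ref{lem:J} below.

\begin{rem}\label{rem:existence}
If $V_1\in H^1(\Rd)$, then $W_\eps\in C_b^2(\Rd)$. For every $\rhoe_0\in\Pt$ there is then a unique solution, which is the push-forward of $\rhoe_0$ by the $C^1$ flow of $b=-\nabla W_\eps*\rhoe$, \cite{Dob}. If $\mh[\rhoe_0]<\infty$, it is an entropy solution, because a change of variables gives
\[
\frac d{dt}\mh[\rhoe_t]=-\int\nabla\cdot b\,d\rhoe_t=-\|\nabla v_t^\eps\|_2^2.
\]
The solutions constructed in \cite{BE} are entropy solutions too, by the proof of \cite[Lemma 4.1]{BE}. So are bounded solutions for the Brinkman potential, since $b$ is then a Sobolev field with bounded divergence and \cite{DL} justifies the same computation.
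\end{rem}

\section{Estimates on the nonlocal interaction equation}\label{sec:nlie}

In this section $\eps=1$, $V=V_1$, and constants depend on $d$ and $V$ only. The estimates hold at a fixed time. We consider a probability measure $\mu$ such that $v:=V*\mu\in H^1(\Rd)$, and we write
\[
D:=\|\nabla v\|_2,\qquad Q(z):=\one_{B_2}(z)+(1+|z|)V^\sharp(z).
\]
Note that $\int(1+|z|)Q<\infty$. As $v$ may change sign, we work with a different regularisation of $\mu$.

\begin{lem}\label{lem:J}
There is a smooth even probability density $J$, depending only on $V$, such that
\begin{equation}\label{eq:J}
C^{-1}(1+|x|)^{-d-3}\le J(x)\le C(1+|x|)^{-d-3},
\end{equation}
and such that $u:=J*\mu$ satisfies
\begin{gather}
\|u-v\|_2+\|\nabla u\|_2\le CD,\label{eq:uv}\\
|V|*\mu\le|v|+C\,Q*u.\label{eq:dom}
\end{gather}
Moreover, for any function $\Theta\ge0$ which is Borel measurable,
\begin{equation}\label{eq:sharp}
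\int\Theta\,d\mu\le C\int\Big(\sup_{B_1(y)}\Theta\Big)u(y)\,dy.
\end{equation}
\end{lem}
\begin{proof}
The Fourier transform $\hat V$ is real and Lipschitz, with $\hat V(0)=1$. Hence $\hat V\ge1/2$ on some ball $B_r$. Let $j\ge0$ be a nonzero even Schwartz function with $\hat j$ supported in $B_r$, for instance the square of a real even Schwartz function with spectrum in $B_{r/2}$. Let $J$ be the multiple of $j*(1+|\cdot|)^{-d-3}$ with unit integral. Then \eqref{eq:J} follows from the inequality $1+|x+z|\le(1+|x|)(1+|z|)$.

We have $\hat u=\mathfrak m\hat v$, where $\mathfrak m=\hat J/\hat V$ on $B_r$ and $\mathfrak m=0$ elsewhere. Since $\hat J$ is Lipschitz and $\hat J(0)=1$, it holds $|\mathfrak m(\xi)-1|\le C\min\{1,|\xi|\}$. Plancherel's theorem gives \eqref{eq:uv}.

For \eqref{eq:sharp}, we bound $\Theta(y')$ by the average over $y\in B_1(y')$ of $\sup_{B_1(y)}\Theta$, and we use $\one_{B_1}*\mu\le Cu$. Finally, $|V|\le V+C\one_{B_1}+2|V|\one_{B_1^c}$ because $V$ is bounded from below. Applying \eqref{eq:sharp} to the last two terms we get \eqref{eq:dom}.
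\end{proof}

\begin{lem}\label{lem:stress}
There are functions $g,f\ge0$ with $\|g\|_2^2+\|f\|_1\le CD^2$ such that, for every $\varphi\in C_c^\infty(\Rd)$ and $\chi:=J*\varphi$,
\[
\Big|\int V*(\mu\nabla\chi)\cdot\nabla v\,dx+\frac12\int u^2\Delta\varphi\,dx\Big|\le\int(ug+f)|D^2\varphi|\,dx.
\]
\end{lem}
\begin{proof}
As in \cite[Section 5]{BE}, we write $V*(\mu\nabla\chi)=v\nabla\chi+\zeta$, with the excess term
\[
\zeta(x)=\int V(x-y)\big(\nabla\chi(y)-\nabla\chi(x)\big)\,d\mu(y).
\]
After an integration by parts, the quantity to be estimated becomes
\[
\frac12\int(u^2-J*v^2)\Delta\varphi\,dx+\int\zeta\cdot\nabla v\,dx.
\]
We will use that, by \eqref{eq:uv} and $u\ge0$,
\begin{equation}\label{eq:shift}
\|w(\cdot+q)-u\|_2\le C(1+|q|)D\qquad\text{for }w\in\{u,v,|v|\},\ q\in\Rd.
\end{equation}
For the first integral, let $g_0(a)^2:=\int J(b)|v(a-b)-u(a)|^2db$. Then $|J*v^2-u^2|\le2ug_0+g_0^2$, and $\|g_0\|_2\le CD$ by \eqref{eq:shift}, since $m_2(J)<\infty$.

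For the second one, we express $\nabla\chi(y)-\nabla\chi(x)$ as an integral of $D^2\chi=J*D^2\varphi$ along the segment from $x$ to $y$. This gives $|\int\zeta\cdot\nabla v|\le\int\mathcal R\,|D^2\varphi|$, where
\[
\mathcal R(a)=\int_0^1\!\!\iint J\big(a-x+s(x-y)\big)\,|x-y|\,|V(x-y)|\,|\nabla v(x)|\,d\mu(y)\,dx\,ds.
\]
By \eqref{eq:J}, a shift of length at most one changes $J$ by a bounded factor. On $\{|x-y|<1\}$ we use this fact and \eqref{eq:dom}. On $\{|x-y|\ge1\}$ we use it together with \eqref{eq:sharp} in the variable $y$. We obtain
\begin{align*}
C^{-1}\mathcal R(a)&\le\int J(b)|\nabla v(a-b)|\,|v(a-b)|\,db+\iint J(b)Q(z)|\nabla v(a-b)|\,u(a-b-z)\,db\,dz\\
&\quad+\int_0^1\!\!\iint J(b)Q(z)|\nabla v(a-b+sz)|\,u\big(a-b-(1-s)z\big)\,db\,dz\,ds.
\end{align*}
Each of the three terms has the form $\int|\nabla v(a+p)|\,w(a+q)\,d\Pi(p,q)$, with $w\in\{u,|v|\}$ and a positive measure $\Pi$ such that $\int(1+|q|)\,d\Pi\le C$. Such a term is at most $u(a)g_1(a)+f_1(a)$, where
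\[
g_1(a)=\int|\nabla v(a+p)|\,d\Pi,\qquad f_1(a)=\int|\nabla v(a+p)|\,|w(a+q)-u(a)|\,d\Pi.
\]
Minkowski's inequality yields $\|g_1\|_2\le CD$. The Cauchy--Schwarz inequality and \eqref{eq:shift} yield $\|f_1\|_1\le CD^2$. Summing all contributions, we conclude.
\end{proof}

The functions $g$ and $f$ are given by explicit formulas, so they depend measurably on time along a solution.

\section{Stability for the porous medium equation}\label{sec:stability}

In this section constants depend on $d$ only. We fix a number $\Lambda\ge5d+4$, to be chosen in Proposition \ref{prop:key}, and a parameter $h>0$, which will eventually tend to zero.

\subsection{An optimal stopping problem}
Let $P=(1-h\Delta)^{-1}$. This is the convolution with an even probability density $K_h$, which decays exponentially and has $m_2(K_h)=2dh$. Note that
\begin{equation}\label{eq:resolvent}
P-\mathrm{Id}=h\Delta P.
\end{equation}
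Let $(S_n)_{n\ge0}$ be the random walk with $S_0=0$ and steps of law $K_h$, and let $(S_n')$ be an independent copy. For a continuous function $\phi$ of at most quadratic growth we define
\begin{equation}\label{eq:T}
\mt\phi(y):=\sup_\tau\E\big[(P^\tau\phi)(y+S_\tau)-\Lambda h\tau\big]=\sup_\tau\E\big[\phi(y+Z_\tau)-\Lambda h\tau\big].
\end{equation}
Here $\tau$ ranges over the bounded stopping times of $(S_n)$, and $Z_\tau:=S_\tau+S_\tau'$.

It is clear from \eqref{eq:T} that $\mt\phi\ge\phi$, and that the map $\phi\mapsto\mt\phi$ is monotone, convex, and commutes with the addition of constants. Wald's identities give $\E Z_\tau=0$ and $\E|Z_\tau|^2=4dh\,\E\tau$. Since $\Lambda\ge5d$ and $2R\sqrt{dt}-dt\le R^2$ for all $t\ge0$, we infer
\begin{align}
\mt\phi&=\phi&&\text{if }\phi-|x|^2\text{ is concave},\label{eq:fixed}\\
\mt(\phi+|x|^2)&\le\phi+|x|^2+R^2,\quad\mt\phi\le\phi+R^2&&\text{if }\phi\text{ is }R\text{-Lipschitz}.\label{eq:growth}
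\end{align}
If $\phi$ is $R$-Lipschitz, then so is $\mt\phi$, and if in addition $\phi$ is convex, then so is $\mt\phi$. Finally, distinguishing between $\tau=0$ and $\tau\ge1$, we have the dynamic programming equation
\begin{equation}\label{eq:bellman}
\mt\phi=\max\{\phi,\ P\mt P\phi-\Lambda h\}.
\end{equation}
Given a convex Lipschitz function $\phi$, throughout this section we write
\begin{equation}\label{eq:objects}
F:=\mt\phi,\qquad\varphi:=PF,\qquad O:=\{P\mt P\phi-\Lambda h\ge\phi\}.
\end{equation}
The set $O$ is closed, and $F=\phi$ on its complement. The next lemma says that the Laplacian of $\varphi$ is bounded everywhere and large near $O$.

\begin{lem}\label{lem:hessian}
The function $\varphi$ is convex, and it satisfies
\[
\Delta\varphi\le\Lambda\quad\text{in }\Rd,\qquad\Delta\varphi+P\Delta\varphi\ge\Lambda\quad\text{in }O.
\]
\end{lem}
\begin{proof}
Convexity is inherited from $F$. By Jensen's inequality $P\phi\ge\phi$, so that $\mt P\phi\ge F$. Hence \eqref{eq:bellman} gives $F\ge PF-\Lambda h$, which is the first inequality by \eqref{eq:resolvent}. A supremum of averages is at most the average of the suprema, so $\mt P\phi\le PF$. On $O$ we thus have $F=P\mt P\phi-\Lambda h\le P^2F-\Lambda h$. It remains to note that $P^2F-F=h(\Delta\varphi+P\Delta\varphi)$.
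\end{proof}

\begin{lem}\label{lem:doob}
For a bounded Lipschitz function $\eta$, let $\mm\eta(y):=\E\sup_n|(P^n\eta)(y+S_n)|$. Then $\|\mm\eta\|_2\le2\|\eta\|_2$, and
\[
\lim_{s\downarrow0}\frac{\mt(\phi+s\eta)-F}s\le\eta\,\one_{O^c}+(\mm\eta)\one_O.
\]
\end{lem}
\begin{proof}
Fix $n$ and set $X_k=y+S_k$ for $k\le n$. Under the product of the Lebesgue measure in $y$ and the law of the walk, we change variable from $y$ to $x=X_n$. As $K_h$ is even, for fixed $x$ the sequence $X_n,X_{n-1},\dots,X_0$ is a random walk from $x$ with steps of law $K_h$. Therefore $(P^k\eta)(X_k)$, for $k=n,\dots,0$, is a martingale with final value $\eta(X_0)$. Doob's inequality, integrated in $x$, yields
\[
\int\E\max_{k\le n}|(P^k\eta)(y+S_k)|^2\,dy\le4\|\eta\|_2^2.
\]
The first claim follows by letting $n\to\infty$ and using Jensen's inequality.

The limit in the second claim exists by convexity in $s$. By \eqref{eq:T}, we have $\mt(\phi+s\eta)\le F+s\mm\eta$ everywhere. If $y\notin O$, the first entry of the maximum in \eqref{eq:bellman} is strictly larger than the second at $y$. Replacing $\phi$ with $\phi+s\eta$ changes both by at most $s\|\eta\|_\infty$. Hence $\mt(\phi+s\eta)(y)=F(y)+s\eta(y)$ for small $s$.
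\end{proof}

\subsection{The relaxed transport problem}
For $u\in\Pt$ and a compactly supported probability measure $\sigma$, we mimic \eqref{eq:duality} and define
\begin{align*}
\mi(u,\sigma)&:=\inf_{\phi\text{ Lipschitz}}\Big\{\int(\mt\phi)\,Pu\,dx+\int\phi^*d\sigma\Big\},\\
\Phi_h(u,\sigma)&:=\tfrac12m_2(Pu)+\tfrac12m_2(\sigma)-\mi(u,\sigma).
\end{align*}

\begin{lem}\label{lem:equiv}
The infimum is attained at a convex Lipschitz function, and
\begin{equation}\label{eq:equiv}
\tfrac14d_W^2(Pu,\sigma)\le\Phi_h(u,\sigma)\le\tfrac12d_W^2(Pu,\sigma).
\end{equation}
\end{lem}
\begin{proof}
The upper bound follows from $\mt\phi\ge\phi$ and \eqref{eq:duality}. For the lower bound, take a convex Lipschitz $\phi_0$ and let $\phi$ be the Legendre transform of $\frac12\phi_0^*+\frac14|y|^2$. The latter function has bounded domain and is $\frac12$-strongly convex. Thus $\phi$ is Lipschitz and $\phi-|x|^2$ is concave. By \eqref{eq:fixed} and the convexity of the Legendre transform, $\mt\phi=\phi\le\frac12\phi_0+\frac14|x|^2$. Minimising over $\phi_0$, we get
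\[
\mi(u,\sigma)\le\tfrac12\mi_0(Pu,\sigma)+\tfrac14m_2(Pu)+\tfrac14m_2(\sigma),
\]
which is the lower bound.

Let $\sigma$ be supported in $\overline B_R$. Replacing $\phi$ with $\sup_{|y|\le R}\{x\cdot y-\phi^*(y)\}$ increases neither $\phi$ nor the restriction of $\phi^*$ to $\overline B_R$. So there is a minimising sequence of convex $R$-Lipschitz functions $\phi_k$, and we may assume that $\phi_k(0)=0$ and $\phi_k\to\phi$ locally uniformly. Both $\mt\phi$ and $\phi^*$ are suprema of quantities which pass to the limit, whence $\mt\phi\le\liminf\mt\phi_k$ and $\phi^*\le\liminf\phi_k^*$. Since $\mt\phi_k\ge-R|x|$ and $\phi_k^*\ge0$, Fatou's lemma shows that $\phi$ is a minimiser.
\end{proof}

Assume now that $u\in\Pt\cap L^2(\Rd)$, and that $\sigma\in L^2(\Rd)$ is a compactly supported probability density. We fix a convex minimiser $\phi$ and use the notation \eqref{eq:objects}. The function $\phi^*$ is finite $\sigma$-a.e., so $\sigma$-a.e. point is an interior point of its domain at which it is differentiable. We set
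\[
\tilde u:=(\nabla\phi^*)_\#\sigma.
\]

\begin{lem}\label{lem:variation}
We have $\tilde u\in\Pt\cap L^2(\Rd)$ and
\begin{equation}\label{eq:L2}
\|\tilde u-\one_{O^c}Pu\|_2\le2\|\one_OPu\|_2.
\end{equation}
Moreover, for all $u'\in\Pt$ and all compactly supported probability measures $\sigma'$,
\begin{align}
\Phi_h(u,\sigma)-\Phi_h(u',\sigma)&\le\int\Big(\frac{|x|^2}2-\varphi\Big)\,d(u-u'),\label{eq:var-u}\\
\Phi_h(u,\sigma')-\Phi_h(u,\sigma)&\le\tfrac12d_W^2(\tilde u,\sigma')-\tfrac12d_W^2(\tilde u,\sigma).\label{eq:var-sigma}
\end{align}
\end{lem}
\begin{proof}
Inequality \eqref{eq:var-u} is obtained by using $\phi$ as a competitor for $\mi(u',\sigma)$.

Let $\eta$ be bounded and Lipschitz. We vary the Legendre transform as in \cite{Gan}. Let $y$ be an interior point of the domain of $\phi^*$ at which $\phi^*$ is differentiable. The function $x\cdot y-\phi(x)$ tends to $-\infty$ at infinity and has the unique maximiser $x_0=\nabla\phi^*(y)$. Hence the maximisers $x_s$ of $x\cdot y-\phi(x)-s\eta(x)$ tend to $x_0$ as $s\downarrow0$, and
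\[
-s\eta(x_0)\le(\phi+s\eta)^*(y)-\phi^*(y)\le-s\eta(x_s).
\]
All difference quotients below are bounded by $\|\eta\|_\infty$. Thus the minimality of $\phi$ and dominated convergence give
\begin{equation}\label{eq:EL}
\int\eta\,d\tilde u\le\int\lim_{s\downarrow0}\frac{\mt(\phi+s\eta)-F}s\,Pu\,dx.
\end{equation}
Applying this to $\pm\eta\in C_c^\infty(\Rd)$ and using Lemma \ref{lem:doob}, we find
\[
\Big|\int\eta\,d\tilde u-\int_{O^c}\eta\,Pu\,dx\Big|\le2\|\eta\|_2\|\one_OPu\|_2.
\]
Therefore $\tilde u\in L^2(\Rd)$ and \eqref{eq:L2} holds.

By convexity in $s$, \eqref{eq:EL} also implies $\int\eta\,d\tilde u\le\int(\mt(\phi+\eta)-F)\,Pu$. Let $\phi'$ be $R'$-Lipschitz and $0<\alpha\le1$. We take $\eta=\min\{\phi'-\phi+\alpha|x|^2,k\}$ and let $k\to\infty$. The monotonicity and the convexity of $\mt$, together with \eqref{eq:growth}, yield
\[
\int(\phi'-\phi+\alpha|x|^2)\,d\tilde u\le\int\Big((1-\alpha)\mt\phi'+\alpha\big(\phi'+|x|^2+R'^2\big)-F\Big)Pu\,dx.
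\]
The choice $\phi'=\phi$ shows that $m_2(\tilde u)<\infty$. Letting $\alpha\to0$ we then obtain
\[
\int(\mt\phi')\,Pu\,dx\ge\int F\,Pu\,dx+\int(\phi'-\phi)\,d\tilde u.
\]
Adding $\int(\phi')^*d\sigma'$ and minimising over $\phi'$, we arrive at
\[
\mi(u,\sigma')\ge\mi(u,\sigma)+\mi_0(\tilde u,\sigma')-\Big(\int\phi\,d\tilde u+\int\phi^*d\sigma\Big).
\]
The last bracket equals $\int y\cdot\nabla\phi^*(y)\,d\sigma\le\mi_0(\tilde u,\sigma)$, and \eqref{eq:var-sigma} follows.
\end{proof}

\subsection{Dissipation of the relaxed cost}
For a symmetric matrix $A\ge0$ we define
\[
\theta(A):=\max\Big\{1-\frac1{\det A},\,-d-1\Big\}\in[-d-1,1],\qquad\Psi(A):=\tr A-d-\theta(A).
\]
We claim that $\Psi(A)\ge c\min\{|A-I|^2,|A-I|\}$. If $\theta(A)=-d-1$, then $\Psi(A)=\tr A+1\ge|A-I|/\sqrt d$. Otherwise $\theta(A)\le\log\det A$, so that $\Psi(A)\ge\sum_i(\lambda_i-1-\log\lambda_i)$ in terms of the eigenvalues of $A$, and the claim follows again. Since also $|\theta(A)|\le C\min\{|A-I|,1\}$, there is $C_1=C_1(d)$ such that
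\begin{equation}\label{eq:coercive}
|A-I|\le C_1\big(\sqrt{\Psi(A)}+\Psi(A)\big),\qquad\theta(A)^2\le C_1\Psi(A).
\end{equation}
The errors due to the parameter $h$ are measured by
\[
\omega_h(u):=\|P(u^2)-u^2\|_1+\|Pu-u\|_2^2.
\]

\begin{prop}\label{prop:key}
There are $\Lambda,c,C>0$, depending only on $d$, such that in the setting of Lemma \ref{lem:variation}
\begin{equation}\label{eq:key}
\me[\tilde u]-\me[\sigma]\le\frac12\int u^2(\Delta\varphi-d)\,dx-c\int u^2|D^2\varphi-I|^2\,dx+C\omega_h(u).
\end{equation}
\end{prop}
\begin{proof}
We write $\omega=\omega_h(u)$. Note that $|\int u^2(P\beta-\beta)|\le\|\beta\|_\infty\,\omega$ for every bounded function $\beta$.

\textit{\underline{Step 1: the coercive term.}} Let $\vartheta:=\theta(D_a^2F)$, and consider the nonnegative measure
\[
\nu:=\Psi(D_a^2F)\,dx+\tr D_s^2F=\Delta F-(d+\vartheta)\,dx.
\]
We set
\[
\kappa:=P\nu=\Delta\varphi-d-P\vartheta,\qquad\mc:=\int u^2\kappa\,dx.
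\]
Lemma \ref{lem:hessian} gives $0\le\kappa\le\Lambda+1$. From \eqref{eq:coercive} and Jensen's inequality we get $P(\vartheta^2)\le C_1\kappa$ and $|D^2\varphi-I|\le P|D^2F-I|\le C(\sqrt\kappa+\kappa)$. Consequently,
\begin{gather}
\int u^2|D^2\varphi-I|^2\le C\Lambda\,\mc,\qquad\int u^2\vartheta^2\le C_1\mc+C\omega,\label{eq:s1}\\
\int u^2\vartheta\le\int u^2(\Delta\varphi-d)-\mc+C\omega.\label{eq:s2}
\end{gather}

\textit{\underline{Step 2: the set $O$.}} Since $\Delta\varphi\le\kappa+d+1$, Lemma \ref{lem:hessian} shows that $\kappa+P\kappa\ge\Lambda-2d-2\ge\Lambda/2$ a.e. in $O$. Hence
\begin{equation}\label{eq:s3}
\int_Ou^2\le\frac2\Lambda\int u^2(\kappa+P\kappa)\le\frac4\Lambda\,\mc+4\omega.
\end{equation}
Let $e:=\tilde u-u\one_{O^c}$. By \eqref{eq:L2} we have $\|e\|_2\le2\|u\one_O\|_2+3\|Pu-u\|_2$, so that
\begin{equation}\label{eq:s4}
\|e\|_2^2\le8\int_Ou^2+18\,\omega.
\end{equation}

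\textit{\underline{Step 3: comparison of the energies.}} As $\tilde u$ is absolutely continuous, $\nabla\phi$ pushes it forward to $\sigma$. Thus \eqref{eq:MA} gives
\[
2\big(\me[\tilde u]-\me[\sigma]\big)\le\int\tilde u^2\,\theta(D_a^2\phi)\,dx.
\]
On the open set $O^c$ we have $\theta(D^2_a\phi)=\vartheta$ and $\tilde u=u+e$, while $\tilde u=e$ on $O$. Recalling that $-d-1\le\theta\le1$, in both cases
\begin{align*}
\tilde u^2\theta(D_a^2\phi)&\le u^2\vartheta+(d+1)u^2\one_O+2u|e||\vartheta|+e^2\\
&\le u^2\vartheta+(d+1)u^2\one_O+\frac{u^2\vartheta^2}{4C_1}+(1+4C_1)e^2.
\end{align*}
We integrate and use \eqref{eq:s1}--\eqref{eq:s4}. With $C_2:=d+1+8(1+4C_1)$, the result is
\[
2\big(\me[\tilde u]-\me[\sigma]\big)\le\int u^2(\Delta\varphi-d)-\Big(\frac34-\frac{4C_2}\Lambda\Big)\mc+C\omega.
\]
The constant $C_2$ does not depend on $\Lambda$. We choose $\Lambda=16C_2$, and we conclude by the first inequality in \eqref{eq:s1}.
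\end{proof}

We can now prove the stability estimate.

\begin{thm}\label{thm:stability}
Let $u\in C([0,T];L^2(\Rd))$, with $u_t\in\Pt$ for every $t$. Let $g\in L^2([0,T]\times\Rd)$ and $f\in L^1([0,T]\times\Rd)$ be nonnegative. Assume that, for all $\psi\in C_c^\infty(\Rd)$ and $0\le s<t\le T$,
\begin{equation}\label{eq:perturbed}
\Big|\int\psi\,(u_t-u_s)\,dx-\frac12\int_s^t\!\!\int u^2\Delta\psi\,dx\,dr\Big|\le\int_s^t\!\!\int(ug+f)|D^2\psi|\,dx\,dr.
\end{equation}
Then, for every solution $\rho$ of \eqref{eq:pme} with $\rho_0\in\Pt$ and every $t\in[0,T]$,
\[
d_W^2(u_t,\rho_t)\le2d_W^2(u_0,\rho_0)+C_d\int_0^t\!\!\int_\Rd(g^2+f)\,dx\,dr.
\]
\end{thm}
\begin{proof}
By density and contractivity we may assume that $\rho_0$ is bounded with compact support. Inequality \eqref{eq:perturbed} extends to all $\psi$ with $D^2\psi\in L^\infty(\Rd)$. Indeed, cutting off $\psi$ at radius $k$ and mollifying keeps the Hessians uniformly bounded, and we can use dominated convergence as $k\to\infty$.

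Fix $h>0$ and $n\in\mathbb N$. Let $\delta=t/n$ and $t_i=i\delta$, and write $u_i=u_{t_i}$, $\rho_i=\rho_{t_i}$. For each $i<n$, let $\varphi$ and $\tilde u$ be associated with the pair $(u,\sigma)=(u_{i+1},\rho_i)$. From \eqref{eq:var-sigma} and \eqref{eq:evi},
\[
\Phi_h(u_{i+1},\rho_{i+1})-\Phi_h(u_{i+1},\rho_i)\le\delta\big(\me[\tilde u]-\me[\rho_i]\big)+\delta\big(\me[\rho_i]-\me[\rho_{i+1}]\big).
\]
Next we use \eqref{eq:var-u}, and \eqref{eq:perturbed} with $\psi=|x|^2/2-\varphi$. By Lemma \ref{lem:hessian} we have $|D^2\psi|\le\Lambda+\sqrt d$. Young's inequality gives, with the constant $c$ of \eqref{eq:key},
\[
\Phi_h(u_{i+1},\rho_i)-\Phi_h(u_i,\rho_i)\le\int_{t_i}^{t_{i+1}}\!\!\int\Big(\frac12u_r^2(d-\Delta\varphi)+c\,u_r^2|D^2\varphi-I|^2+C(g^2+f)\Big)dx\,dr.
\]
In the last integral we replace $u_r^2$ with $u_{i+1}^2$. The error is at most $C\delta\,o_\delta$, where
\[
o_\delta:=\sup_{|r-r'|\le\delta}\|u_r^2-u_{r'}^2\|_1.
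\]
When we add the two inequalities and apply \eqref{eq:key}, the terms containing $\varphi$ cancel. Summing over $i$, we are left with
\[
\Phi_h(u_t,\rho_t)-\Phi_h(u_0,\rho_0)\le C\int_0^t\!\!\int(g^2+f)+\delta\,\me[\rho_0]+Ct\,o_\delta+Ct\sup_{r\le T}\omega_h(u_r).
\]
The curve $r\mapsto u_r$ is continuous in $L^2$, hence $r\mapsto u_r^2$ is continuous in $L^1$, and both have compact range. Thus $o_\delta\to0$ as $\delta\to0$, and $\sup_r\omega_h(u_r)\to0$ as $h\to0$. The statement follows from \eqref{eq:equiv}, since $d_W^2(Pu,u)\le2dh$.
\end{proof}

\section{Towards the optimal rate}\label{sec:rate}

From now on constants depend on $d$ and $V_1$ only. Given $\rho_0\in\Pt$ and $T,\eps>0$, we write
\[
M:=m_2(\rho_0)+T^{\frac2{d+2}}+\eps^2.
\]

\subsection{Convergence to the quadratic porous medium equation}
We begin with an estimate which does not involve the entropy, and which therefore applies to particles as well.

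\begin{prop}\label{prop:aposteriori}
There is $C_*\ge1$ such that, for every weak solution $\rhoe$ of \eqref{eq:nlie} and every solution $\rho$ of \eqref{eq:pme},
\begin{equation}\label{eq:aposteriori}
\sup_{t\le T}d_W^2(\rhoe_t,\rho_t)\le C_*\Big(d_W^2(\rhoe_0,\rho_0)+\eps^2+\eps^2\md[\rhoe]\Big).
\end{equation}
Moreover, if we set
\[
a:=2C_*M,\qquad\mg[\rhoe]:=\md[\rhoe]-\frac d2\log(2\pi a)-\frac{m_2(\rhoe_T)}{2a},
\]
then
\begin{equation}\label{eq:closed}
\sup_{t\le T}d_W^2(\rhoe_t,\rho_t)\le2C_*\Big(d_W^2(\rhoe_0,\rho_0)+\eps^2\Big(C+\mg[\rhoe]+\frac d2\log M\Big)\Big).
\end{equation}
\end{prop}
\begin{proof}
The change of scale $\rho(t,x)\mapsto\eps^d\rho(\eps^{d+2}t,\eps x)$ leaves \eqref{eq:pme} invariant and maps \eqref{eq:nlie} to the same equation with $\eps=1$. It preserves $\md$ and divides $d_W$ by $\eps$. It is thus enough to prove \eqref{eq:aposteriori} for $\eps=1$.

Let $u_t=J*\rho^1_t$. These probability densities are uniformly bounded and depend continuously on $t$ at each point. By Scheff\'e's lemma $u\in C([0,T];L^2(\Rd))$. In view of \eqref{eq:dom}, a cut-off argument extends \eqref{eq:weak} to $\chi=J*\psi$ for $\psi\in C_c^\infty(\Rd)$. Lemma \ref{lem:stress} then shows that $u$ satisfies \eqref{eq:perturbed}, with $\iint(g^2+f)\le C\md[\rho^1]$. Since $d_W^2(u_t,\rho^1_t)\le m_2(J)$, Theorem \ref{thm:stability} gives \eqref{eq:aposteriori}.

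Let $\mathrm{err}$ be the left-hand side of \eqref{eq:aposteriori}, which we now know to be finite. By \eqref{eq:moment} we have $m_2(\rhoe_T)\le CM+2\,\mathrm{err}$. Hence
\[
\md[\rhoe]\le\mg[\rhoe]+\frac d2\log M+C+\frac{\mathrm{err}}a.
\]
We insert this into \eqref{eq:aposteriori} and absorb the last term, as $C_*\eps^2/a\le1/2$.
\end{proof}

Our main result follows. Estimate \eqref{eq:intro} is the case $\rhoe_0=\rho_0$.

\begin{thm}\label{thm:main}
Let $d\ge1$ and let $V_1$ satisfy \ref{ass:v}. There is $C=C(d,V_1)$ such that, for all $\eps,T>0$, every entropy solution $\rhoe$ of \eqref{eq:nlie} and every solution $\rho$ of \eqref{eq:pme} with $\rho_0\in\Pt$ satisfy
\begin{equation}\label{eq:main}
\sup_{t\le T}d_W^2(\rhoe_t,\rho_t)\le C\,d_W^2(\rhoe_0,\rho_0)+C\eps^2\Big(1+\Big[\mh[\rhoe_0]+\frac d2\log M\Big]_+\Big).
\end{equation}
\end{thm}
\begin{proof}
By Definition \ref{def:sol} and \eqref{eq:gibbs}, we have $\mg[\rhoe]\le\md[\rhoe]+\mh[\rhoe_T]\le\mh[\rhoe_0]$. We conclude by \eqref{eq:closed}.
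\end{proof}

\begin{rem}
The entropy need not be bounded uniformly in $\eps$. Convergence holds as soon as $d_W(\rhoe_0,\rho_0)\to0$ and $\eps^2[\mh[\rhoe_0]]_+\to0$. For instance, an arbitrary $\rho_0\in\Pt$, once mollified at scale $\eps$, gives an error of order $\eps\sqrt{\log(1/\eps)}$. Some assumption of this kind is needed, since Dirac masses are stationary for \eqref{eq:nlie} when $V_1\in H^1(\Rd)$.
\end{rem}

\subsection{Optimality of the rate}

\begin{thm}\label{thm:optimal}
Assume \ref{ass:v} and $V_1\in H^1(\Rd)\cap W^{1,1}(\Rd)$. There are $b,c,s_0,\beta,C>0$ with the following property. Let $\eps>0$ and $n\in\mathbb N$, and set $L=\beta n\eps$ and $T=s_0\beta^2\eps^2L^d$. Then there is a probability density $\rho_0\le bL^{-d}$, supported in $[0,2L]^d$, such that the solutions of \eqref{eq:nlie} and \eqref{eq:pme} starting from $\rho_0$ satisfy
\[
d_W(\rhoe_T,\rho_T)\ge c\,\eps,\qquad\mh[\rho_0]+\frac d2\log M\le C.
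\]
\end{thm}

For small $\eps$, choosing $n$ so that $L$ is of order one, we obtain uniformly bounded data in a fixed cube. Choosing $n$ so that $T$ is of order one, we see that \eqref{eq:main} is sharp also at times which do not vanish with $\eps$.

\begin{proof}
Fix $s_0$ such that $\mb(2s_0,\cdot)$ is supported in $B_{1/2}$, and let $b=\|\mb(s_0,\cdot)\|_\infty$ and $\ell=\beta\eps$. The function
\[
\rho(t,x)=L^{-d}\sum_{j\in\{1,\dots,n\}^d}\mb\Big(s_0+\frac t{\ell^2L^d},\frac x\ell-j\Big),\qquad0\le t\le T,
\]
is a probability density, and it solves \eqref{eq:pme} because the summands have disjoint supports. We have $\mh[\rho_0]\le\log(bL^{-d})$ and $M\le CL^2$, which gives the second assertion. Testing with the $1$-Lipschitz function $\mathrm{dist}(x,\ell\mathbb Z^d)$, we find
\[
d_W(\rho_T,\rho_0)\ge c_0\ell,\qquad c_0:=\int|x|\big(\mb(2s_0,x)-\mb(s_0,x)\big)\,dx>0.
\]

We now show that $\rhoe$ moves less. By assumption, $k_1=\|\nabla W_1\|_1$ and $k_2=\|\Delta W_1\|_1$ are finite. Let $y(t)=\|\rhoe_t\|_\infty$, which is locally bounded by Remark \ref{rem:existence}. Integration along characteristics gives
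\[
y(t)\le y(0)\exp\Big(k_2\eps^{-2}\int_0^ty\Big).
\]
It follows that $y(t)\le y(0)/(1-k_2\eps^{-2}y(0)t)$ as long as the denominator is positive. Since $\eps^{-2}y(0)T=bs_0\beta^2$, for small $\beta$ we have $y\le2bL^{-d}$ on $[0,T]$. The velocity is then bounded by $2bL^{-d}k_1/\eps$, whence
\[
d_W(\rhoe_T,\rho_0)\le2bk_1s_0\beta\,\ell.
\]
This is at most $c_0\ell/2$ if $\beta$ is small, and the first assertion holds with $c=c_0\beta/2$.
\end{proof}

\section{Extension to deterministic particles}\label{sec:particles}

In this section we assume \ref{ass:v} and $V_1\in H^1(\Rd)$. Then \eqref{eq:particles} generates a flow $\mathbf X_t$ of $C^1$ diffeomorphisms of $\R^{dN}$. For every initial configuration $\mathbf x\in\R^{dN}$, the empirical measure $\rho^N_t$ of $\mathbf X_t(\mathbf x)$ is a weak solution of \eqref{eq:nlie}. The role of the entropy is taken by the Jacobian of the flow.

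\begin{lem}\label{lem:liouville}
Let $\mg$ be as in Proposition \ref{prop:aposteriori}, and set
\[
G(\mathbf x):=\mg[\rho^N]-\frac{T\|\nabla V_1\|_2^2}{N\eps^{d+2}}.
\]
Then $\int_{\R^{dN}}e^{NG(\mathbf x)}d\mathbf x=1$.
\end{lem}
\begin{proof}
We have $\|\nabla V_\eps*\rho_t^N\|_2^2=-N^{-2}\sum_{i,j}\Delta W_\eps(X_i-X_j)$ and $\Delta W_\eps(0)=-\eps^{-d-2}\|\nabla V_1\|_2^2$. Thus the divergence in $\R^{dN}$ of the vector field in \eqref{eq:particles} is
\[
-\frac1N\sum_{i\ne j}\Delta W_\eps(X_i-X_j)=N\|\nabla V_\eps*\rho^N_t\|_2^2-\frac{\|\nabla V_1\|_2^2}{\eps^{d+2}}.
\]
By Liouville's formula,
\[
e^{NG}=(2\pi a)^{-dN/2}e^{-|\mathbf X_T|^2/(2a)}\det D\mathbf X_T.
\]
The change of variables $\mathbf y=\mathbf X_T(\mathbf x)$ concludes the proof.
\end{proof}

\begin{thm}\label{thm:particles}
Let $\rho$ solve \eqref{eq:pme} with $\rho_0\in\Pt$, and let $N\in\mathbb N$, $\eps,T>0$ and $r\in\R$. There is a set $\mathcal N_r\subset\R^{dN}$ of Lebesgue measure at most $e^{-Nr}$ such that, for every $\mathbf x\notin\mathcal N_r$,
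\begin{equation}\label{eq:particle-rate}
\sup_{t\le T}d_W^2(\rho_t^N,\rho_t)\le C\Big(d_W^2(\rho_0^N,\rho_0)+\frac T{N\eps^d}+\eps^2\Big(1+\Big[r+\frac d2\log M\Big]_+\Big)\Big),
\end{equation}
with $C=C(d,V_1)$. If instead $\mathbf x$ is random, with a density $p$ of finite second order moment such that $\frac1N\int p\log p\le r$, then \eqref{eq:particle-rate} holds with expectations on both sides.
\end{thm}
\begin{proof}
By \eqref{eq:closed}, for every $\mathbf x$,
\[
\sup_{t\le T}d_W^2(\rho_t^N,\rho_t)\le2C_*\Big(d_W^2(\rho_0^N,\rho_0)+\frac{T\|\nabla V_1\|_2^2}{N\eps^d}+\eps^2\Big(C+G(\mathbf x)+\frac d2\log M\Big)\Big).
\]
The set $\mathcal N_r:=\{G>r\}$ has measure at most $e^{-Nr}$ by Lemma \ref{lem:liouville}, which proves the first statement. For the second one, note that $|G(\mathbf x)|$ grows at most quadratically, so $G$ is integrable with respect to $p$. The relative entropy of $p$ with respect to the probability density $e^{NG}$ is nonnegative. Hence $\E G\le\frac1N\int p\log p\le r$.
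\end{proof}

\begin{cor}\label{cor:particles}
Let $\rho_0\in\Pt$, and let $\eps=\eps_N\to0$ with $N\eps^d\to\infty$. Then
\[
\E\sup_{t\le T}d_W^2(\rho_t^N,\rho_t)\to0
\]
in each of the following cases.
\begin{enumerate}
\item $\mh[\rho_0]<\infty$, and the initial positions are independent with law $\rho_0$.
\item The initial positions are obtained from arbitrary points, whose empirical measures converge to $\rho_0$ in $d_W$, by adding independent vectors uniformly distributed in $[0,e^{-1/\eps}]^d$.
\end{enumerate}
In the first case, if $d\ge2$, $\rho_0$ has compact support and $\eps=N^{-1/(d+2)}$, the expectation is $O(N^{-2/(d+2)})$.
\end{cor}
\begin{proof}
In both cases $\E\,d_W^2(\rho_0^N,\rho_0)\to0$. We apply Theorem \ref{thm:particles} with $r=\mh[\rho_0]$ and $r=d/\eps$, respectively. For compactly supported $\rho_0$, \cite[Theorem 1]{FG} bounds $\E\,d_W^2(\rho_0^N,\rho_0)$ by a multiple of $N^{-1/2}$ if $d<4$, of $N^{-1/2}\log(1+N)$ if $d=4$, and of $N^{-2/d}$ if $d>4$. Each of these is $O(N^{-2/(d+2)})$ when $d\ge2$.
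\end{proof}

\begin{rem}
The term $T/(N\eps^d)$ in \eqref{eq:particle-rate} is attained. Let $V_1$ be supported in $B_1$, let $N=n^d$ and $L=6n\eps$, and let $\rho_0$ be uniform on $[0,L]^d$. Divide this cube into $N$ cells of side $6\eps$. In each cell place one particle, uniformly in the concentric cube of side $2\eps$, and label the particles at random. Then $d_W(\rho_0^N,\rho_0)\le C\eps$, and we can take $r=C-d\log L$. The particles are at distance at least $4\eps$ from each other, so they do not move. At time $T=L^{d+2}$, scaling gives $d_W(\rho_T,\rho_0)=cL$, with $c>0$ depending only on $d$, while $T/(N\eps^d)=6^dL^2$. For large $n$, the two sides of \eqref{eq:particle-rate} are therefore both of order $L^2$. Keeping $L$ fixed, we also see that convergence can fail when $N\eps^d$ equals any prescribed positive constant.
\end{rem}

\section{Further perspectives}\label{sec:conclusion}

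The results above determine the rate of the limit from \eqref{eq:nlie} to \eqref{eq:pme} in the class of data with bounded entropy and second order moment. We point out what they do not cover.

\subsection*{Heavy tails}
The convergence result of \cite{BE} allows for kernels having only a first order moment. We use the second one in the bound on $f$ in Lemma \ref{lem:stress}, and we do not know whether it is necessary for the order $\eps$.

\subsection*{Other exponents and systems}
The pressure $\frac12\rho^2$ enters Proposition \ref{prop:key} through the product $u|e||\vartheta|$, which is controlled by the $L^2$ bound on $e$. For exponents $m>2$ the corresponding term is $u^{m-1}|e||\vartheta|$, and our argument does not absorb it. For the cross-diffusion systems in \cite{BE} no inequality like \eqref{eq:evi} is available, so the method does not apply.

\subsection*{Prescribed configurations}
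An exceptional set in Theorem \ref{thm:particles} cannot be avoided, since particles starting from the same point never separate. Its measure is small enough for an exponentially small perturbation to escape it, by Corollary \ref{cor:particles}. However, the theorem does not decide whether a given configuration, such as a regular grid, belongs to it.

\end{document}
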